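\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\wt}{wt}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{A Tower of Subpolynomial Height Suffices for\\ Bipartite Matching in Random-Order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximum matching in a single pass over a uniformly random ordering of the edges. Bernstein [ICALP 2020] obtained a $(2/3-\eps)$-approximation in $O(n\log n\cdot\poly(1/\eps))$ space. Very recently, Farhadi, Hajiaghayi and Mahdavi obtained a $(1-\eps)$-approximation for every fixed $\eps$, in space $O_\eps(n\log^{C_\eps}n)$. What remains is to understand how the space depends on $\eps$. The natural implementation of their approach leads to a tower of exponentials whose height is polynomial in $1/\eps$.

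We show that in bipartite graphs polynomial height is not necessary. Our algorithm computes a $(1-\eps)$-approximate matching in space $n\cdot\tow(h)$, where
\[
h=2^{O(\sqrt{\log(1/\eps)\log\log(1/\eps)})}=(1/\eps)^{o(1)}.
\]
In particular, $O(n\log n)$ space suffices for an approximation ratio of $1-(\log^*n)^{-\omega(1)}$.
\end{abstract}

\section{Introduction}

A semi-streaming algorithm \cite{FKMSZ} reads the edges of an $n$-vertex graph once and keeps $n\cdot\poly(\log n)$ words of $O(\log n)$ bits. When an adversary chooses the order, greedy finds a $1/2$-approximate maximum matching, and Assadi, Jiang and Xiang \cite{AJX} recently proved that no better constant is possible.

Much more can be done when the order is uniformly random. After a series of improvements over $1/2$, including \cite{KMM,ABBMS,FHMRR}, Bernstein \cite{Ber} reached $2/3-\eps$. Assadi and Behnezhad \cite{AB} then reached $2/3+\eps_0$ for a small constant $\eps_0>0$. The state of the art is due to Farhadi, Hajiaghayi and Mahdavi \cite{FHM}, who achieve $1-\eps$ for every fixed $\eps$, even in general weighted graphs. Table~\ref{table} summarizes these results.

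The theorem of \cite{FHM} leaves the dependence on $\eps$ unspecified. Their algorithm selects a subgraph in rounds. Each round estimates, from a sample, local properties of the subgraph selected by the earlier rounds. The known estimators lose at least an exponential per round, and a potential argument of this kind takes polynomially many rounds in $1/\eps$ even in bipartite graphs. The natural outcome is therefore a tower of polynomial height. Regularity methods meet the same barrier: polynomial height is needed even for partitions that only regularize degrees \cite{GH}.

We get below every polynomial. Let $\tow(0)=1$ and $\tow(h+1)=2^{\tow(h)}$.

\begin{theorem}[Our Result]\label{thm:main}
For every $0<\eps<1/4$ there is a randomized single-pass algorithm that, given the edges of a bipartite graph in uniformly random order, computes a $(1-\eps)$-approximate maximum matching with high probability. It uses
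\[
n\cdot\tow\Bigl(2^{O(\sqrt{\log(1/\eps)\log\log(1/\eps)})}\Bigr)
\]
words of space. The hidden constant is absolute, and $\eps$ may depend on $n$.
\end{theorem}

Choose $\eps$ so that the height is at most $\log^*n-2$. The space is then $O(n\log n)$, as in \cite{Ber}, and the ratio is
\[
1-(\log^*n)^{-\Omega(\log\log^*n/\log\log\log^*n)}.
\]
Like \cite{Ber}, we assume that the number of edges is known. Unlike \cite{Ber,FHM}, our result is restricted to bipartite graphs, and the bipartition is given.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
& Ratio & Graphs & Space (words)\\
\midrule
Bernstein \cite{Ber} & $2/3-\eps$ & general & $O(n\log n\cdot\poly(1/\eps))$\\
Assadi and Behnezhad \cite{AB} & $2/3+\eps_0$ & general & $O(n\log n)$\\
Farhadi et al.\ \cite{FHM} & $1-\eps$, $\eps$ fixed & general, weighted & $O_\eps(n\log^{C_\eps}n)$\\
\textbf{This paper} & $1-\eps$ & bipartite & $n\cdot\tow((1/\eps)^{o(1)})$\\
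\textbf{This paper} & $1-(\log^*n)^{-\omega(1)}$ & bipartite & $O(n\log n)$\\
\bottomrule
\end{tabular}
\caption{Single-pass algorithms for matching in random-order streams.}
\label{table}
\end{table}

\paragraph*{Related Work}
The dependence on $\eps$ cannot be polynomial: a ratio of $1-\Theta(1/\log n)$ requires $n^{1+\Omega(1/\log\log n)}$ space, even in bipartite graphs \cite{AB}.

The work closest to ours is \cite{FHM}. Their algorithm already selects future edges by estimating vertex sets that are defined locally in a partly unseen subgraph, using subgraph counts and a degree cutoff. Our Lemmas~\ref{lem:estimate} and~\ref{lem:query} play the role of their sampling lemma; we prove them in full because we need explicit bounds. Local statistics were estimated in random-order streams earlier in \cite{MMPS,PS}. We also use vertex hashing \cite{AKLY,CCEHMMV}, containers for nearly independent sets \cite{KW}, energy increments as in weak regularity \cite{FK}, a conformal mapping idea from population recovery \cite{MS}, and nested distributions from stochastic optimization \cite{PP}.

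\paragraph*{Overview of Techniques}
The algorithm uses a short prefix of the stream to commit to storing sparse subgraphs $H_0\subseteq H_1\subseteq\dots\subseteq H_{r+1}$. Given two vertex sets defined locally in $H_k$, it can either find a large matching between them, or arrange for $H_{k+1}$ to contain essentially all the edges between them. Many such queries can share one level, so the height of the tower depends only on the number $r$ of levels.

For the analysis, take a minimum vertex cover of everything stored, and average it over the vertices that look alike at level $k$. This preserves its size. We arrange that the averaged cover fails only on edges of $H_{k+1}\setminus H_k$. Some level contains only a $1/r$ fraction of an optimal matching, so $r=O(1/\eps)$ suffices.

Our main contribution, in Section~\ref{sec:cover}, is to combine the levels nonlinearly into one fractional cover that almost never fails. Each vertex should ignore the first level at which its membership in the cover stops being predictable. The test that locates this level has faults of its own, but on a given vertex it rarely matters. We repair the test recursively using lower levels. Each step of the recursion adds to the number of levels and multiplies the error by a small factor.

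\section{Notation and Preliminaries}

We write $G=(L,R,E)$ for the input and $\mu(G)$ for the size of its maximum matching. In an edge $(u,v)$ we always have $u\in L$ and $v\in R$. Logarithms are in base $2$, and we may assume that $\eps$ is below a small absolute constant. A quantity is \emph{elementary} in some parameters if it is bounded by a fixed number of iterated exponentials of their sum.

We encode a vertex cover as a function $h:L\cup R\to\{0,1\}$ with $h(u)\le h(v)$ on every edge. The cover consists of the vertices of $L$ with $h=0$ and the vertices of $R$ with $h=1$, so its size is $\sum_{u\in L}(1-h(u))+\sum_{v\in R}h(v)$.

\paragraph*{Additive error suffices}

\begin{lemma}\label{lem:reduce}
To prove Theorem~\ref{thm:main}, it suffices to give an algorithm for bipartite multigraphs with $|L|=|R|=N$ that finds a matching of size $\mu-O(\eps N)$ with probability $1-N^{-10}$, in space $N\cdot\tow(O(r))$, where $r=2^{O(\sqrt{\log(1/\eps)\log\log(1/\eps)})}$ and $r\geq\log(1/\eps)$. We may assume $N\ge\tow(Cr)$ for any fixed constant $C$.
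\end{lemma}

\begin{proof}
If $n\le\tow(O(r))$, store the whole graph. Otherwise let $\kappa=\lceil\sqrt n\rceil$, run the following two procedures in parallel, and return the best matching found.

The first stores an edge whenever both endpoints have fewer than $\kappa$ stored edges, and gives up beyond $\kappa^2$ edges. Suppose $\mu(G)\le\kappa$. Then it does not give up, by K\H{o}nig's theorem. Any unstored edge of a maximum matching has an endpoint with $\kappa$ stored edges, and can be exchanged for one of them. So the stored graph contains a maximum matching.

The second hashes each side uniformly to $N$ buckets, for every power of two $N\in[\sqrt n,2n/\eps]$. One stored random map, reduced modulo $N$, serves all $N$. On each resulting multigraph it runs the assumed algorithm with accuracy $\eps^2$. Stored edges remember their original endpoints, so matchings lift to $G$. Suppose $\mu=\mu(G)>\kappa$, and take $N\in[\mu/\eps,2\mu/\eps)$. Each edge of a fixed maximum matching collides with an earlier one with conditional probability at most $2\eps$. With high probability, hashing therefore loses $O(\eps\mu)$ edges. The algorithm loses $O(\eps^2N)=O(\eps\mu)$ more. The values of $N$ sum to $O(n/\eps)$, and rescaling $\eps$ finishes the proof.
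\end{proof}

From now on $G$ is such a multigraph.

\paragraph*{Epochs}
We read the start of the stream in \emph{epochs} of rate $\delta$. If $m'$ edges remain, the next epoch consists of the next $\Bin(m',\delta)$ edges. Given the past, each remaining edge then belongs to the epoch independently with probability $\delta$, and the order within the epoch is uniform.

\paragraph*{Stochastic order}
For distributions $a,b$ on a finite poset, write $a\preceq b$ if $a(U)\le b(U)$ for every upward closed set $U$. By Strassen's theorem \cite{Str}, this holds if and only if $a$ and $b$ have a coupling in which the first coordinate is always at most the second.

\section{Our Fractional Cover}\label{sec:cover}

This section makes no reference to graphs or streams. In the application, each vertex will receive a path $x$, whose last entry is its value in a vertex cover and whose entry $x_k$ records what level $k$ knows about $x_{k+1}$.

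\begin{definition}
A \emph{ladder} is a sequence of finite posets $\Omega_0,\dots,\Omega_{r+1}$ in which $\Omega_{r+1}=\{0,1\}$ with $0\preceq1$, and each $\Omega_k$ with $k\le r$ is a set of distributions on $\Omega_{k+1}$ under the stochastic order.

A \emph{path} is a sequence $x=(x_0,\dots,x_{r+1})$ with $x_k\in\Omega_k$ and each $x_{k+1}$ in the support of $x_k$. The entries of paths starting at $x_0$ are the \emph{descendants} of $x_0$. A \emph{random path} draws each $x_{k+1}$ from $x_k$, and $\E_k$ denotes expectation given $x_0,\dots,x_k$.
\end{definition}

\begin{definition}\label{def:legal}
A pair of paths $(x,y)$ is \emph{legal} if, for some \emph{class} $c\in\{0,\dots,r+1\}$, the following hold.
\begin{itemize}
\item[(P1)] $x_k\preceq y_k$ for all $k>c$.
\item[(P2)] If $c\ge1$, then $a\preceq b$ for every descendant $a\in\Omega_{c-1}$ of $x_0$ and every descendant $b\in\Omega_{c-1}$ of $y_0$.
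\end{itemize}
\end{definition}

By downward induction, (P2) holds at every level below $c$. In particular $x_k\preceq y_k$ for all $k\ne c$. Note also that if $Y$ is an increasing function on $\Omega_k$ and $i\le k$, then $\E_iY$ is an increasing function on $\Omega_i$.

\begin{lemma}\label{lem:cover}
There is an $r=2^{O(\sqrt{\log(1/\eps)\log\log(1/\eps)})}$, with $r\ge\log(1/\eps)$, for which every ladder has functions $f^-,f^+$ from paths to $[0,1]$ such that
\begin{enumerate}
\item $f^-(x)\le f^+(y)$ for every legal pair $(x,y)$, and
\item $|\E_0f^\pm-\E_0x_{r+1}|\le3\eps$ for every starting point $x_0$.
\end{enumerate}
\end{lemma}

We construct an operator $\Gamma_t$, show that it nearly respects legal pairs, and show that its mean is Lipschitz. The lemma will follow by applying the operator repeatedly.

\paragraph*{The operator}
Fix integers $\ell\ge2$ and $w\ge3\ell^2$, and put $\tau=\ell\sqrt{3/w}\le1$. The definition makes sense on any finite probability space with a filtration indexed by the levels. Let $Y\ge0$ be determined at level $k\ge tw\ell$, and write $Y_i=\E_iY$. Set $\Gamma_0[Y]=\min(Y,1)$.

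For $t\ge1$, let $j=k-w\ell$, and split the levels $j+1,\dots,k$ into $w$ \emph{windows} of $\ell$ consecutive levels. Fix a window $p+1,\dots,p+\ell$ and a threshold $s\in(0,1)$. For $1\le i\le\ell$ define
\[
Z_i=\one[Y_{p+i}>s],\qquad V_i=\E_j\bigl[\max(1,Y_{p+i})Z_i\bigr],\qquad \bar V_i=\E_j[1-Z_i],
\]
and let $V_0=\max(1,Y_j)\one[Y_j>s]$. For $2\le i\le\ell$ define
\[
A_i=V_0+\sum_{z=i-1}^{\ell-1}2^{\ell-z}V_z,\qquad B_i=\sum_{z=i-1}^{\ell-1}2^{\ell-z}\bar V_z.
\]
The $2\ell-1$ variables $V_0,A_i,B_i$ are the \emph{children} of $Y$ for this window and threshold. They are determined at level $j$. They define the \emph{gates}
\[
g=\Gamma_{t-1}[V_0],\qquad a_i=\Gamma_{t-1}[A_i],\qquad b_i=\Gamma_{t-1}[B_i]\qquad(2\le i\le\ell).
\]
With $a_1=b_1=1$, put
\[
\lo=\max_{1\le i\le\ell}a_i\prod_{z=i}^\ell Z_z,\qquad
\hi=1-\max_{1\le i\le\ell}b_i\prod_{z=i}^\ell(1-Z_z),\qquad
\phi=\max\bigl(\lo,\min(g,\hi)\bigr).
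\]
Finally, $\Gamma_t[Y]$ is the average of $\phi$ over a uniform window and a uniform threshold.

Informally, $g$ is a default answer. A final run of equal $Z_i$ overrides it, provided the gate at the start of the run is open. We will use the following immediate facts.
\begin{itemize}
\item[(F1)] We have $0\le\lo\le Z_\ell\le\hi\le1$, so $\lo\le\phi\le\hi$. The value $\phi$ is increasing in the $Z_i$, the $a_i$ and $g$, and decreasing in the $b_i$. It is $1$-Lipschitz in the gates in the maximum norm. If all the $Z_i$ are equal, $\phi$ is their common value.
\item[(F2)] On a ladder, $\Gamma_t[Y](x)$ is a function of $x_{k-tw\ell},\dots,x_k$, and it depends on $Y$ only through its values on descendants of $x_0$. It lies between the least and greatest values of $\min(Y,1)$ on these descendants, by the last part of (F1).
\item[(F3)] If $Y$ is increasing on $\Omega_k$, then $V_0$ and the $A_i$ are increasing on $\Omega_j$, and the $B_i$ are decreasing.
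\end{itemize}

\begin{lemma}\label{lem:valid}
Let $Y\ge0$ be increasing on $\Omega_k$. There is a function $D\ge0$ on paths, with $\E_0D\le5\cdot2^{-\ell}(2\ell)^t$, such that every legal pair satisfies
\[
\Gamma_t[Y](x)-\tau^t-D(x)\ \le\ \Gamma_t[Y](y)+\tau^t+D(y).
\]
For decreasing $Y$ the same holds with $x$ and $y$ exchanged.
\end{lemma}

\begin{proof}
The second statement follows from the first by reversing all the orders. We induct on $t$; for $t=0$ take $D=0$.

Fix a window and a threshold. Let $\Delta$ be $\tau^{t-1}$ plus the sum of the functions $D$ of the children. Let $\nu$ indicate that the $Z_i$ are not all equal. Let $e$ indicate that either $Z_1=1$ and $V_1<2^{1-\ell}$, or $Z_1=0$ and $\bar V_1<2^{1-\ell}$. Since $\E_jZ_1\le V_1$, we have $\E_0e\le4\cdot2^{-\ell}$. We claim that for a legal pair of class $c$,
\begin{equation}\label{eq:window}
\phi(x)-\nu(x)\Delta(x)-e(x)\ \le\ \phi(y)+\nu(y)\Delta(y)+e(y).
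\end{equation}

\emph{Case 1: $c$ is not in the window.} Then $Z_i(x)\le Z_i(y)$ for all $i$. Move every gate at $x$ by $\Delta(x)$ in the direction that lowers $\phi$, and every gate at $y$ by $\Delta(y)$ in the direction that raises $\phi$, truncating to $[0,1]$. By induction and (F3), the moved gates are ordered, so the new $\phi(x)$ is at most the new $\phi(y)$. By (F1), the moves change $\phi$ by at most $\nu\Delta$ on each side. This gives \eqref{eq:window}.

\emph{Case 2: $c=p+i_0$ with $1\le i_0\le\ell$.} Since $j<c$, (P2), (F2) and (F3) give $a_i(x)\le a_i(y)$ and $b_i(x)\ge b_i(y)$ for all $i$. Also by (P2), either $Y_{c-1}\le s$ on all descendants of $x_0$, or $Y_{c-1}>s$ on all descendants of $y_0$.

Suppose the former. By averaging, the same bound holds at lower levels, so $V_0=\dots=V_{i_0-1}=0$ on all descendants of $x_0$. Hence $g(x)=0$ and $\phi(x)=\lo(x)$. We may assume $e(x)=0$. We show that each term in the maximum defining $\lo(x)$ is at most $\lo(y)$.
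\begin{itemize}
\item A term $i<i_0$ vanishes, because $Z_i(x)=0$.
\item A term $i>i_0$ does not involve $Z_{i_0}$, so it is at most the same term at $y$.
\item If $i=i_0=\ell$, then $A_\ell=0$ on all descendants of $x_0$, and the term vanishes.
\item If $1<i=i_0<\ell$, then $A_i=A_{i+1}$ on all descendants of $x_0$. So $a_i(x)=a_{i+1}(x)$, and the term is at most term $i+1$.
\item If $i=i_0=1$ and the term is nonzero, then all $Z_z(x)=1$. As $e(x)=0$, we get $A_2(x)\ge2^{\ell-1}V_1(x)\ge1$. By (P2), $A_2\ge1$ on all descendants of $y_0$. So $a_2(y)=1$, and term $2$ at $y$ equals $1$.
\end{itemize}
Thus $\phi(x)\le\lo(y)\le\phi(y)$.

In the latter situation, $V_0\ge1$ and $\bar V_1=\dots=\bar V_{i_0-1}=0$ on all descendants of $y_0$. So $g(y)=1$ and $\phi(y)=\hi(y)$. If $e(y)=0$, the same five cases apply with $1-Z_i,B_i,b_i$ in place of $Z_i,A_i,a_i$ and with $x,y$ exchanged. They give $1-\hi(y)\le1-\hi(x)$, and so $\phi(x)\le\hi(x)\le\phi(y)$. This proves \eqref{eq:window}.

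It remains to show that $\nu$ is usually zero. The sequence $U_i=1-\min(Y_i,1)$ is a submartingale with values in $[0,1]$, so
\[
\E_i(U_{i+1}-U_i)^2\le\E_iU_{i+1}^2-U_i^2.
\]
Hence, from any stopping time, the expected remainder of $\Sigma=\sum_{i=j}^{k-1}(U_{i+1}-U_i)^2$ is at most $1$. Cut this sum into consecutive pieces, ending each piece when it reaches $2$. Each piece is at most $3$, and is completed with conditional probability at most $1/2$. So $\Pr[\Sigma>3\ell]\le2^{-\ell}$. When $\Sigma\le3\ell$, the average of $\nu$ over windows and thresholds is at most
\[
\frac1w\sum_{i=j}^{k-1}|U_{i+1}-U_i|\le\frac{\sqrt{w\ell\cdot3\ell}}{w}=\tau.
\]
Now average \eqref{eq:window}. The desired inequality holds when $D$ is $\one[\Sigma>3\ell]$ plus the average of $e+\Delta-\tau^{t-1}$. Its mean is at most $5\cdot2^{-\ell}\bigl(1+(2\ell-1)(2\ell)^{t-1}\bigr)\le5\cdot2^{-\ell}(2\ell)^t$.
\end{proof}

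The children have coefficients as large as $2^{\ell-1}$. However, a gate with large coefficients only matters on a correspondingly rare event. The weight in the next lemma carries this fact through the recursion. We write $\wedge$ for minimum.

\begin{lemma}\label{lem:lip}
Let $K_t=2(18\ell)^t$. For any $Y,Y'\ge0$ determined at level $k$ of the same filtered space,
\[
\E\Bigl[(1+Y\wedge Y')\,\bigl|\Gamma_t[Y]-\Gamma_t[Y']\bigr|\Bigr]\le K_t\,\E|Y-Y'|.
\]
\end{lemma}

\begin{proof}
For $t=0$ the difference vanishes unless $Y\wedge Y'<1$, so the claim holds. Let $t\ge1$, and put $W=1+Y\wedge Y'$ and $d=\E|Y-Y'|$. Fix a window, and use primes for the objects built from $Y'$. For each threshold,
\[
|\phi-\phi'|\le\sum_{i=1}^\ell|Z_i-Z_i'|+|g-g'|+\sum_{i=2}^\ell\Bigl(Z_iZ_i'|a_i-a_i'|+(1-Z_i)(1-Z_i')|b_i-b_i'|\Bigr).
\]
We multiply by $W$, take expectations, and integrate over $s$.

If $Z_i\ne Z_i'$, then $\E_{p+i}W\le1+Y_{p+i}\wedge Y'_{p+i}\le2$. So the first sum contributes at most $2\ell d$.

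For the gates we use the bounds
\[
\E_j[1+Y]\le2(1+V_0),
\]
\[
\E_j[(1+Y)Z_i]\le2^{i-\ell+1}(1+A_i),\qquad
\E_j[(1+Y)(1-Z_i)]\le2^{i-\ell+1}(1+B_i).
\]
The first is immediate from the definition of $V_0$, and it implies the second when $i=\ell$. For $i<\ell$, the second holds because its left side is at most $2V_i$. The left side of the third is at most $2\bar V_i\le2$, which suffices both for $i<\ell$ and for $i=\ell$. The same bounds hold with primes. The gates are determined at level $j$, so induction gives
\[
\E\bigl[WZ_iZ_i'|a_i-a_i'|\bigr]\le2^{i-\ell+1}\,\E\bigl[(1+A_i\wedge A_i')|a_i-a_i'|\bigr]\le2^{i-\ell+1}K_{t-1}\E|A_i-A_i'|.
\]
The terms for $b_i$ are bounded in the same way, and $\E[W|g-g'|]\le2K_{t-1}\E|V_0-V_0'|$.

The function $\max(1,y)\one[y>s]$ is increasing in $y$, and its integral over $s\in(0,1)$ is $y$. Therefore $\int\E|V_z-V_z'|\,ds\le d$ for each $z$, and the same holds for $\bar V_z$. It follows that $\int\E|A_i-A_i'|\,ds$ and $\int\E|B_i-B_i'|\,ds$ are at most $2^{\ell-i+2}d$. The total is at most
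\[
\bigl(2\ell+2K_{t-1}+16(\ell-1)K_{t-1}\bigr)d\le K_td.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Set
\[
\lambda=\lceil\log(1/\eps)\rceil,\quad \ell=2\lambda,\quad t=\bigl\lceil\sqrt{\lambda/\log\lambda}\,\bigr\rceil,\quad w=\lceil3\ell^24^{\lambda/t}\rceil,\quad K=K_t,
\]
and let $r+1=K\lambda\cdot tw\ell$. Then $\log r=O(t\log\lambda+\lambda/t)=O(\sqrt{\lambda\log\lambda})$. Moreover $\tau^t\le\eps$, and $5\cdot2^{-\ell}(2\ell)^t\le\eps$ because $\eps$ is small.

Let $Y:\Omega_k\to[0,1]$ be increasing and let $k'=k-tw\ell$. Define $\tilde Y$ on $\Omega_{k'}$ by
\begin{equation}\label{eq:peel}
\E_{k'}Y=\frac1K\,\E_{k'}\Gamma_t[Y]+\Bigl(1-\frac1K\Bigr)\tilde Y.
\end{equation}
We claim that $\tilde Y$ is again increasing, with values in $[0,1]$.

Let $a\preceq b$ in $\Omega_{k'}$. Apply Strassen's theorem at each step to couple the random paths $x$ from $a$ and $y$ from $b$ so that $x_i\preceq y_i$ for all $i\ge k'$. Given the joint past, each path takes its next step with its usual distribution. So evaluating $\Gamma_t$ on either path in the joint filtration gives its usual value. Since $Y(x)\le Y(y)$, Lemma~\ref{lem:lip} yields
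\[
\E\,\Gamma_t[Y](y)-\E\,\Gamma_t[Y](x)\le K\bigl(\E Y(y)-\E Y(x)\bigr),
\]
which says that $\tilde Y(a)\le\tilde Y(b)$. Next compare $Y$ with the constants $0$ and $1$, which $\Gamma_t$ fixes. Lemma~\ref{lem:lip} gives $\E_{k'}\Gamma_t[Y]\le K\E_{k'}Y$ and $1-\E_{k'}\Gamma_t[Y]\le K(1-\E_{k'}Y)$. Hence $0\le\tilde Y\le1$.

Start from $Y^{(0)}=x_{r+1}$, and apply \eqref{eq:peel} $K\lambda$ times to obtain $Y^{(1)},\dots,Y^{(K\lambda)}$. Put
\[
f=\sum_{i=0}^{K\lambda-1}\frac1K\Bigl(1-\frac1K\Bigr)^i\,\Gamma_t[Y^{(i)}].
\]
Then $0\le f\le1$ and $|\E_0f-\E_0x_{r+1}|\le(1-1/K)^{K\lambda}\le\eps$. Let $\bar D$ be the same combination of the functions $D$ from Lemma~\ref{lem:valid}, so that $\E_0\bar D\le\eps$. The functions $f^-=\max(0,f-\eps-\bar D)$ and $f^+=\min(1,f+\eps+\bar D)$ have both required properties.
\end{proof}

\section{The Algorithm}

\subsection{The Two Phases}

Phase I reads at most $\eps/\delta$ epochs. It stores some edges, and it fixes rules that select further edges as they arrive. Phase II applies these rules to the rest of the stream, whose edges we call \emph{late}. The output is a maximum matching of the graph $H$ of all stored edges.

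\begin{definition}[parameters]
Take $r$ from Lemma~\ref{lem:cover}. Let $\Omega_{r+1}=\{0,1\}$. For $k=r,\dots,0$, let $\theta_k=1/\lceil4(r+1)|\Omega_{k+1}|/\eps\rceil$, and let $\Omega_k$ consist of all distributions on $\Omega_{k+1}$ whose entries are multiples of $\theta_k$. Set
\[
\omega=|\Omega_0|,\quad \Theta=\theta_0^{r+1},\quad q_0=(r+1)\omega^2,\quad \zeta=\frac{\eps\Theta}{10q_0},\quad \gamma=\frac{\zeta^3}{36},\quad \eta=\frac{\gamma^2\Theta}{2(r+1)},
\]
\[
T=\lceil4\omega/\eta^2+1\rceil^{r+1},\qquad q=Tq_0,\qquad \delta=\frac{\eps\zeta}{9q}.
\]
\end{definition}

Each $|\Omega_k|$ is elementary in $|\Omega_{k+1}|$ and $r$. So these parameters and their reciprocals are at most $\tow(O(r))$. Each $\Omega_k$ has a least element $\bot$ and a greatest element $\top$; for $k\le r$ they are the point masses at the least and greatest elements of $\Omega_{k+1}$.

\begin{lemma}\label{lem:phase}
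The algorithm uses $N\cdot\tow(O(r))$ words. With probability at least $1-N^{-20}$ the following holds. For every vertex cover $h$ of $H$ and every matching $M$ of late edges, there are labels $\pi(v)=(\pi_0(v),\dots,\pi_{r+1}(v))$, with $\pi_k(v)\in\Omega_k$ and $\pi_{r+1}=h$, such that:
\begin{enumerate}
\item On each side, the distribution of $\pi(v)$ for a uniform vertex $v$ is within $\ell_1$-distance $\eps$ of the distribution of a random path started at $\pi_0(v)$.
\item For all but $4\eps N$ edges $(u,v)\in M$, the pair $(\pi(u),\pi(v))$ is a legal pair of paths.
\end{enumerate}
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each edge is read in Phase I independently with probability at most $\eps$. So, except with probability $e^{-\Omega(\eps N)}$, the late edges contain a matching $M$ of size $\mu(G)-2\eps N$. Let $h$ be a minimum vertex cover of $H$; its size is $\mu(H)$. Take $\pi$ from Lemma~\ref{lem:phase} and $f^\pm$ from Lemma~\ref{lem:cover}, extended by zero to sequences that are not paths. Every edge of $M$ with legal labels has $1-f^-(\pi(u))+f^+(\pi(v))\ge1$. Therefore
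\[
|M|-4\eps N\le\sum_{u\in L}\bigl(1-f^-(\pi(u))\bigr)+\sum_{v\in R}f^+(\pi(v)).
\]
By Property 1 of Lemma~\ref{lem:phase} and Property 2 of Lemma~\ref{lem:cover}, the averages of $f^\pm\circ\pi$ and $h$ over either side differ by at most $5\eps$. The right side is thus at most $\mu(H)+10\eps N$. Hence $\mu(H)\ge\mu(G)-16\eps N$, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\subsection{Description of Phase I}

Phase I makes a bounded number of guesses. We run one \emph{branch} for every sequence of guesses, in parallel and on the same epochs, and $H$ is the union of what the branches store. We describe a single branch. It uses increasing sequences of integers $Q_k$ and $d_k$, where $d_0=1$, $Q_k$ is given by Lemma~\ref{lem:estimate} in terms of $d_k$, and $d_{k+1}=\lceil6Q_k/(\delta\zeta)\rceil$.

\paragraph*{Bags and local sets}
A \emph{bag} is a set of edges, each of which is either already stored or will be recognized and stored when it arrives. Every bag has a level. To \emph{trim} a bag of level $k$, delete its edges at the vertices whose degree in the bag exceeds $d_k$. Let $H_k$ be the disjoint union of the trimmed bags of level at most $k$ created so far. A branch creates at most $2q$ bags, so $H_k$ has maximum degree at most $2qd_k$.

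The branch also keeps a list of vertex sets, each with a level. A set of level $k$ is given by a \emph{rule} that decides whether $v$ is a member from a bounded-radius neighborhood of $v$ in $H_k$. The rule may also use vertex names and stored data. The branch knows the rule, but in general it does not know the set, because most of $H_k$ has not arrived. Initially the list contains only $L$, at level $0$. Let $\cP_k$ be the partition of $L\cup R$ generated by the listed sets of level at most $k$.

\paragraph*{Rounds}
There are $T$ rounds. A round starts by guessing, for each $k\le r$, a labeling $\pi_k:L\cup R\to\Omega_k$ that is constant on the cells of $\cP_k$. Formally, it guesses a label for each membership pattern in the generating sets. Then, for $k=0,1,\dots,r$ in this order, and for each pair $a\not\preceq b$ in $\Omega_k$, it runs the following \emph{query of level $k$} on
\[
A=\{u\in L:\pi_k(u)=a\},\qquad B=\{v\in R:\pi_k(v)=b\}.
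\]

\paragraph*{A query}
Let $Q=Q_k$, and initialize explicitly stored sets $X=L$ and $Y=R$.
\begin{enumerate}
\item Read an epoch. Greedily build and store a graph $S$ between $X$ and $Y$ that has maximum degree at most $Q$ and no parallel edges. If $|S|\le\zeta QN$, go to Step 3.
\item Split $S$ into $Q$ matchings and record them. Read another epoch, and use Lemma~\ref{lem:estimate} to estimate, for every vertex, its number of $S$-neighbors in $A\cup B$. Let $W$ be the set of vertices of $X\cup Y$ with estimate at least $\gamma Q$. Let $W'$ be the set of vertices with at least $\zeta Q/2$ $S$-neighbors outside $W$. Remove $W\cup W'$ from $X$ and $Y$, and return to Step 1.
\item Remove the vertices of $S$-degree $Q$ from $X$ and $Y$. Create a bag of level $k+1$ consisting of $S$ and all future edges between $X$ and $Y$ that are not parallel to an edge of $S$. Abort if this bag ever exceeds $3QN/\delta$ edges. List $X$ and $Y$ as sets of level $0$.
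\item The \emph{candidates} are the recorded matchings restricted to $A\times B$, together with a maximal matching of $H_k[A,B]$ specified below. Guess one candidate $F$. If it comes from a recorded matching, make that matching a bag of level $0$. For each $k\le i\le r$ and $a',b'\in\Omega_i$, list as a set of level $i$ the endpoints of
\[
F_i[a',b']=\{(u,v)\in F:\pi_i(u)=a',\ \pi_i(v)=b'\}.
\]
\end{enumerate}

The maximal matching in Step 4 is defined by the proposal algorithm \cite{HKP}. In each of $2qd_k$ steps, every unmatched vertex of $A$ proposes to its next neighbor in $B$, in order of name, and every unmatched vertex of $B$ accepts its smallest proposer. A query therefore increases the radius of the rules of level $i$ by $O(qd_i)$. So these rules always have radius $O(q^2d_i)$.

\subsection{Analysis}

We first show how to compute the estimates of Step 2. This requires testing, from a sample, whether a vertex is trimmed.

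\begin{lemma}\label{lem:cutoff}
Let $0<\sigma\le1/4$, $\beta=1-\sigma/2$, $\xi>0$ and $d\in\mathbb N$. There is a real function $\psi$, vanishing outside $\{0,\dots,J\}$, such that
\[
\bigl|\E\,\psi(\Bin(x,\sigma))-\one[x\le d]\bigr|\le\xi\beta^x\qquad\text{for all integers }x\ge0.
\]
Both $J$ and $\max|\psi|$ are elementary in $d$, $1/\sigma$ and $1/\xi$.
\end{lemma}

\begin{proof}
Let $\alpha=(1-\sigma)/\beta$. The map $\Phi(y)=\beta(y+\alpha)/(1+\alpha y)$ takes the unit disk onto the disk of radius $\beta$, and $\Phi(0)=1-\sigma$. Write $\Phi(y)^x=\sum_jc_j(x)y^j$. Cauchy's estimate gives $|c_j(x)|\le\beta^x$. By the binomial theorem,
\[
\Phi(y)^x=\sum_i\Pr[\Bin(x,\sigma)=i]\Bigl(\frac{\Phi(y)-\Phi(0)}{\sigma}\Bigr)^i.
\]
So $c_j(x)$ is a linear combination of the probabilities with $i\le j$, with coefficients that do not depend on $x$.

Now $\one[x\le d]$ is the average of $z^x\sum_{i=0}^dz^{-i}$ over the circle $|z|=1/2$. On this circle $|\Phi^{-1}(z)|\le1-\sigma/8$. Replacing $z^x$ by $\sum_{j\le J}c_j(x)\Phi^{-1}(z)^j$ therefore changes the average by at most $2^{d+1}(8/\sigma)(1-\sigma/8)^J\beta^x$. Choose $J$ to make this at most $\xi\beta^x$. The new average has the form $\sum_{i\le J}\psi(i)\Pr[\Bin(x,\sigma)=i]$, with real coefficients of elementary size.
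\end{proof}

\begin{lemma}\label{lem:estimate}
There is a $Q=Q_k$, elementary in $d_k,q,1/\delta,1/\gamma$, with the following property. Condition on the past of a branch. Let $U$ be a union of cells of $\cP_k$, given by its rule, and let $S$ be a stored simple graph of maximum degree at most $Q$. Let $n_U(x)$ be the number of $S$-neighbors of $x$ in $U$. From one epoch we can compute estimates $\hat n(x)$ such that, with probability at least $1-N^{-30}$,
\[
\sum_x|\hat n(x)-n_U(x)|\le\gamma^2QN.
\]
\end{lemma}

\begin{proof}
In this proof, $b$ and $C_1,\dots,C_4$ are elementary in the listed parameters and do not depend on $Q$.

\emph{Expansion.} Let $I$ range over subsets of the disjoint union of the untrimmed bags of level at most $k$ whose part in each bag obeys the degree cutoff of that bag. Let $\chi_v(I)\in\{0,1\}$ be the output of the rule for $U$ at $v$ when $H_k$ is replaced by $I$. Put $c_v(I)=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}\chi_v(I')$.

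If some edge of $I$ lies beyond the radius of the rule from $v$, with distance measured in $I$, then the terms cancel in pairs. So $c_v(I)=0$ unless $I$ is empty, or is connected, touches $v$, and has at most $b$ edges. Also $|c_v(I)|\le2^b$. Write $(x,C)\in I$ if the vertex $x$ touches an edge of $I$ from bag $C$, and let $d_C$ be the cutoff of $C$. By M\"obius inversion,
\[
\one[v\in U]=\sum_Ic_v(I)\prod_{(x,C)\in I}\one[\deg_C(x)\le d_C].
\]

\emph{The estimator.} Let $\sigma=\delta/(6q)$. One epoch provides three samples of rate $\sigma$ from each bag, all independent. Indeed, for a stored edge we flip the coins ourselves. An unseen edge should enter some sample with probability at most $\delta$, so if it arrives in the epoch we give it each nonempty membership pattern with $1/\delta$ times the desired probability.

Let $\hat d_C(x)$ be the degree of $x$ in the second sample of $C$ if $x\in L$, and in the third if $x\in R$. Let $\psi_C$ be given by Lemma~\ref{lem:cutoff} for $d_C$. Define
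\[
\hat\chi_v=\sum_Ic_v(I)\,\sigma^{-|I|}\,\one[I\text{ lies in the first samples}]\prod_{(x,C)\in I}\psi_C(\hat d_C(x)),
\]
and let $\hat n(x)$ be the sum of $\hat\chi_v$ over the $S$-neighbors $v$ of $x$. The factors within each term are independent.

\emph{Bias and variance.} Put $\wt(I)=\prod_{(x,C)\in I}\beta^{\deg_C(x)}$. The total weight of all connected edge sets that touch $v$ and have at most $2b$ edges is at most $C_1$. To see this, grow such a set from $v$ one edge at a time. Each step chooses a current vertex $x$, a bag $C$, and one of $\deg_C(x)$ edges. Charge the step a factor $\beta^{\deg_C(x)/(2b)}$. The product of the charges is at least the weight, and $y\beta^{y/(2b)}\le4b/\sigma$ for all $y\ge0$.

For $\xi\le1$, both $\one[y\le d_C]$ and $|\E\psi_C(\Bin(y,\sigma))|$ are at most $2\beta^{-d_k}\beta^y$. Replacing one factor at a time, the bias of $\hat\chi_v$ is therefore at most $C_2\xi$, where $C_2$ does not depend on $\xi$. Fix $\xi=\gamma^2/(8C_2)$.

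Terms with no vertex in common are independent. Since $\Pr[\Bin(y,\sigma)\le J]\le2^J\beta^y$, two terms $I,I'$ that share a vertex have covariance at most $C_3\wt(I\cup I')$ in absolute value. Their union is connected, and it determines $I$, $I'$ and the root of $I'$ up to $(2b+1)4^{2b}$ choices. Hence $\sum_{v'}|\mathrm{Cov}(\hat\chi_v,\hat\chi_{v'})|\le C_4$ for every $v$. For $Q\ge64C_4/\gamma^4$ we get
\[
\E|\hat n(x)-n_U(x)|\le\gamma^2Q/8+\sqrt{C_4Q}\le\gamma^2Q/4.
\]
So the expected total error is at most $\gamma^2QN/2$.

\emph{Concentration.} By Lemma~\ref{lem:reduce}, we may take $N$ larger than any fixed elementary function of the parameters. Discard all terms with some $(x,C)\in I$ for which $\deg_C(x)>\log^2N$. These terms all vanish, except with probability at most $4qN2^J\beta^{\log^2N}\le N^{-31}$. They contribute nothing to $\one[v\in U]$, so the bias and variance bounds also hold without them. The remaining total error depends on $O(qN\log^2N)$ independent sample bits. Each bit changes it by at most $(\log N)^{O(b)}$ times an elementary quantity, which is below $N^{0.1}$. McDiarmid's inequality completes the proof.
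\end{proof}

Thus $d_{k+1}$ is elementary in $d_k,q,1/\delta,1/\gamma$, and so $d_{r+1}\le\tow(O(r))$.

\begin{lemma}\label{lem:query}
A query reads at most $9/\zeta$ epochs. With probability at least $1-N^{-25}$, both of the following hold.
\begin{enumerate}
\item The bag created in Step 3 has at most $3QN/\delta$ edges, and at most $\zeta N$ vertices exceed its cutoff.
\item If every candidate has at most $\gamma^2N$ edges, then $|A\setminus X|+|B\setminus Y|\le3\zeta N$ at the end.
\end{enumerate}
\end{lemma}

\begin{proof}
In Step 2, at most $\zeta QN/2$ edges of $S$ avoid $W\cup W'$. So $|W\cup W'|\ge\zeta N/2$, and the step is executed at most $4/\zeta$ times. This bounds the number of epochs.

To analyze Step 1, order all remaining edges at random. Reveal whether an edge is in the epoch only if greedy could add it when its turn comes. Each reveal adds an edge with probability $\delta$, and at most $QN$ edges are added. So there are at most $2QN/\delta$ reveals, except with probability $e^{-\Omega(N)}$. Every future edge of the bag could have been added at its turn. Hence the bag has at most $3QN/\delta$ edges, and at most $6QN/(\delta d_{k+1})\le\zeta N$ vertices exceed the cutoff.

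For the second property, assume that all estimates satisfy Lemma~\ref{lem:estimate} with $U=A\cup B$. In each execution of Step 2, $S$ has at most $\gamma^2QN$ edges between $A$ and $B$. Therefore
\[
\gamma Q\,|W\cap U|\le\sum_{x\in U}n_U(x)+\gamma^2QN\le3\gamma^2QN,
\qquad
\frac{\zeta Q}{2}\,|W'\cap U|\le\sum_{x\notin W}n_U(x)\le3\gamma QN.
\]
So each execution removes at most $9\gamma N/\zeta$ vertices of $U$, and together they remove at most $36\gamma N/\zeta^2=\zeta N$. Step 3 removes at most $2\zeta N$ more.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
A branch makes at most $q$ queries, so it needs at most $9q/\zeta=\eps/\delta$ epochs. It lists at most $1+q(q_0+2)$ sets, and each query has at most $1+4Q_r/\zeta$ candidates. The number of branches is therefore $\tow(O(r))$, and each uses $N\cdot\tow(O(r))$ words.

By a union bound, with probability at least $1-N^{-20}$ the conclusions of Lemma~\ref{lem:query} hold for every query of every branch. We assume this from now on. The rest of the argument is deterministic, so we may select a branch with full knowledge of $h$ and of the stream.

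\emph{Selecting the branch.} In each query, guess a largest candidate. Set $\pi_{r+1}=h$. To \emph{relabel} level $k$, let $p_k(v)$ be the distribution of $\pi_{k+1}$ on the current cell of $v$ in $\cP_k$. Round each entry down to a multiple of $\theta_k$, and give the leftover mass to $\bot$ if $v\in L$ and to $\top$ if $v\in R$. Call the result $\pi_k(v)$. Then
\begin{equation}\label{eq:round}
\pi_k\preceq p_k\text{ on }L,\qquad p_k\preceq\pi_k\text{ on }R,\qquad \|\pi_k(v)-p_k(v)\|_1\le\frac{\eps}{2(r+1)}.
\end{equation}

Before the first round, relabel levels $r,\dots,0$ in this order. At the end of a round, let $p_k'(v)$ be the distribution of $\pi_{k+1}$ on the cell of $v$ in the refined partition $\cP_k$. Put $e_k(v)=\|p_k'(v)-p_k(v)\|_1$, and call level $k$ \emph{stable} if $\sum_ve_k(v)\le\eta N$. If some level is unstable, take the highest such $k$ and relabel levels $k,\dots,0$ for the next round.

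While $\pi_{k+1}$ is unchanged, each relabeling that starts at level $k$ increases $\sum_v\|p_k(v)\|_2^2$ by
\[
\sum_v\|p_k'(v)-p_k(v)\|_2^2\ge\frac{\eta^2N}{2\omega}.
\]
This sum of squares never exceeds $2N$. So at most $4\omega/\eta^2$ relabelings start at level $k$ between consecutive relabelings of level $k+1$. Hence one of the $T$ rounds ends with every level stable. Fix the first such round. All labels and queries below belong to it, and the partitions are those at its end.

\emph{Property 1.} The labels $\pi_0,\dots,\pi_k$ are constant on the cells of $\cP_k$, and $\pi_{k+1}$ has distribution $p_k'$ on each cell. Drawing the next label from $\pi_k$ instead changes the joint distribution on either side by at most $\eta+\eps/(2(r+1))$ in $\ell_1$, by stability and \eqref{eq:round}. Summing over $k$ gives at most $\eps$. In particular, at most $2\eps N$ vertices have label sequences that are not paths.

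\emph{All candidates are small.} Let $F$ be the candidate guessed in a query of level $k$. Let $m_i$ count the edges $(u,v)\in F$ with $\pi_i(u)\not\preceq\pi_i(v)$. Then $m_k=|F|$. Also $m_{r+1}=0$, because $F\subseteq H$ and $h$ covers $H$.

Let $k\le i\le r$ and $a\not\preceq b$ in $\Omega_i$. Some upward closed set $U\subseteq\Omega_{i+1}$ has $a(U)\ge b(U)+\theta_0$. By Step 4, the left endpoints of $F_i[a,b]$ form a union of cells of $\cP_i$, and so do the right endpoints. Summing over the edges $(u,v)\in F_i[a,b]$ and using \eqref{eq:round},
\begin{align*}
\sum\bigl(\one[\pi_{i+1}(u)\in U]-\one[\pi_{i+1}(v)\in U]\bigr)&=\sum\bigl(p_i'(u)(U)-p_i'(v)(U)\bigr)\\
&\ge\sum\bigl(\theta_0-e_i(u)-e_i(v)\bigr).
\end{align*}
Only edges counted by $m_{i+1}$ contribute positively on the left. Summing over the pairs $a\not\preceq b$ gives $\theta_0m_i\le m_{i+1}+\eta N$. Hence $|F|\le(r+1)\eta N/\Theta\le\gamma^2N$. As $F$ is a largest candidate, Property 2 of Lemma~\ref{lem:query} applies to every query of the round.

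\emph{Property 2.} Define the class $c$ of $(u,v)\in M$ as the least level of a query whose final sets satisfy $u\in X$ and $v\in Y$. If there is no such query, let $c=r+1$. We count the edges for which (P1) or (P2) fails.

For (P1) we may assume $c\le r$. The edge is late, so it is equal or parallel to an edge of a bag of level $c+1$. In particular $h(u)\le h(v)$. Discard the edges with an endpoint that exceeds the cutoff of that bag; there are at most $\zeta N$ per query. Each remaining edge has a copy in $H_k$ during all queries of level $k>c$. If its labels at such a level are $a\not\preceq b$, that copy lies in the graph $H_k[A,B]$ of the corresponding query. This graph has a maximal matching of size at most $\gamma^2N$, so it accounts for at most $2\gamma^2N$ edges of $M$.

For (P2), call a cell $P$ of $\cP_0$ \emph{accurate} if $\sum_k\sum_{v\in P}e_k(v)\le\Theta|P|/2$. By stability, the other cells contain at most $2(r+1)\eta N/\Theta\le\eps N$ vertices. Discard the edges that touch them.

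Let $P\subseteq L$ be accurate, with $\pi_0$-label $x_0$, and let $a\ne\bot$ be a descendant of $x_0$ at level $k\le r$. We claim that at least $\Theta|P|/2$ vertices of $P$ have $\pi_k=a$. Take a path that begins $x_0,\dots,x_k=a$. None of these entries is $\bot$, since only $\bot$ can follow $\bot$. By the rounding rule, $p_i(v)(x_{i+1})\ge\theta_0$ whenever $i<k$, $v\in P$ and $\pi_i(v)=x_i$. Let $n_i$ count the vertices of $P$ whose labels begin with $x_0,\dots,x_i$. Then $n_0=|P|$ and
\[
n_{i+1}\ge\theta_0n_i-\sum_{v\in P}e_i(v),
\]
which proves the claim. The same argument applies to accurate cells in $R$ and descendants other than $\top$.

Now suppose that (P2) fails for a remaining edge $(u,v)$, through descendants $a\not\preceq b$ at level $c-1$. Then $a\ne\bot$ and $b\ne\top$. By the definition of $c$, the query for $(a,b)$ has $u\notin X$ or $v\notin Y$. In the first case, the cell of $u$ is disjoint from $X$, and by the claim at least a $\Theta/2$ fraction of it lies in $A\setminus X$. The second case is symmetric. By Lemma~\ref{lem:query}, such cells contain at most $6\zeta N/\Theta$ vertices per query.

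In total, the number of edges of $M$ whose labels are not a legal pair of paths is at most
\[
2\eps N+\eps N+q_0\bigl(\zeta+2\gamma^2+6\zeta/\Theta\bigr)N\le4\eps N.\qedhere
\]
\end{proof}

\section{Open Problems}

We have shown that a tower of height $(1/\eps)^{o(1)}$ suffices for bipartite matching, but we do not determine the optimal dependence on $\eps$. The natural target is height $O(\log(1/\eps))$, as in Fox's bound for the removal lemma \cite{Fox}. We fall short of it because Lemma~\ref{lem:lip} loses a factor $O(\ell)$ at each step of the recursion. Section 4 uses Lemma~\ref{lem:cover} as a black box, so proving that lemma with $r=O(\log(1/\eps))$ would be enough.

The second question is whether subpolynomial height is possible in general graphs. Our cover relies on each edge imposing an inequality $h(u)\le h(v)$. The odd sets in the dual of general matching do not have this form.

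\begin{thebibliography}{99}

\bibitem{ABBMS} S.~Assadi, M.~Bateni, A.~Bernstein, V.~Mirrokni, and C.~Stein. Coresets meet EDCS: algorithms for matching and vertex cover on massive graphs. In \emph{SODA}, 2019.

\bibitem{AB} S.~Assadi and S.~Behnezhad. Beating two-thirds for random-order streaming matching. In \emph{ICALP}, 2021. arXiv:2102.07011.

\bibitem{AJX} S.~Assadi, M.~Jiang, and M.~Xiang. Semi-streaming matching in a single pass II: greedy is optimal. arXiv:2607.14656, 2026.

\bibitem{AKLY} S.~Assadi, S.~Khanna, Y.~Li, and G.~Yaroslavtsev. Maximum matchings in dynamic graph streams and the simultaneous communication model. In \emph{SODA}, 2016.

\bibitem{Ber} A.~Bernstein. Improved bounds for matching in random-order streams. In \emph{ICALP}, 2020. arXiv:2005.00417.

\bibitem{CCEHMMV} R.~Chitnis, G.~Cormode, H.~Esfandiari, M.~Hajiaghayi, A.~McGregor, M.~Monemizadeh, and S.~Vorotnikova. Kernelization via sampling with applications to finding matchings and related problems in dynamic graph streams. In \emph{SODA}, 2016.

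\bibitem{FHM} A.~Farhadi, M.~Hajiaghayi, and M.~Mahdavi. Maximum-weight matching in random-order streams: a one-pass $(1-\eps)$-approximation. arXiv:2611.17248, 2026.

\bibitem{FHMRR} A.~Farhadi, M.~Hajiaghayi, T.~Mai, A.~Rao, and R.~A. Rossi. Approximate maximum matching in random streams. In \emph{SODA}, 2020.

\bibitem{FKMSZ} J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and J.~Zhang. On graph problems in a semi-streaming model. \emph{Theor. Comput. Sci.}, 348:207--216, 2005.

\bibitem{Fox} J.~Fox. A new proof of the graph removal lemma. \emph{Ann. of Math.}, 174:561--579, 2011.

\bibitem{FK} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19:175--220, 1999.

\bibitem{GH} F.~Garbe and J.~Hladk\'y. A tower lower bound for the degree relaxation of the regularity lemma. arXiv:2410.05023, 2024.

\bibitem{HKP} M.~Ha\'n\'ckowiak, M.~Karo\'nski, and A.~Panconesi. On the distributed complexity of computing maximal matchings. In \emph{SODA}, 1998.

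\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{KMM} C.~Konrad, F.~Magniez, and C.~Mathieu. Maximum matching in semi-streaming with few passes. In \emph{APPROX}, 2012.

\bibitem{MS} A.~Moitra and M.~Saks. A polynomial time algorithm for lossy population recovery. In \emph{FOCS}, 2013.

\bibitem{MMPS} M.~Monemizadeh, S.~Muthukrishnan, P.~Peng, and C.~Sohler. Testable bounded degree graph properties are random order streamable. In \emph{ICALP}, 2017.

\bibitem{PS} P.~Peng and C.~Sohler. Estimating graph parameters from random order streams. In \emph{SODA}, 2018.

\bibitem{PP} G.~Ch. Pflug and A.~Pichler. A distance for multistage stochastic optimization models. \emph{SIAM J. Optim.}, 22:1--23, 2012.

\bibitem{Str} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36:423--439, 1965.

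\end{thebibliography}

\end{document}
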